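\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\one}{\mathbf 1}

\title[Zero-range hydrodynamics with general rates]{Hydrodynamic limit for zero-range processes in the Sierpinski gasket: general rates, arbitrary initial states and condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the zero-range process in the Sierpinski gasket follows a nonlinear heat equation from every initial state having a macroscopic profile, as soon as the jump rate has a limit in $(0,\infty]$. No monotonicity, growth, spectral gap or entropy assumption is needed. The profile may be any finite measure, and condensation is allowed. Starting from a regular local equilibrium, the rate may be arbitrary. We show that the rate and the initial state cannot both be arbitrary. The method also gives the supercritical hydrodynamic limit of condensing zero-range processes on the torus.
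\end{abstract}

\maketitle

\section{Introduction}

The Sierpinski gasket $K$ is the compact set made of three half-size copies of itself, placed at the corners of an equilateral triangle. It is approximated by graphs with about $3^n$ vertices, which a random walk crosses in a time of order $5^n$. In the zero-range process on these graphs, a site holding $k$ particles sends one to each neighbor at rate $g(k)$, and the three corners act as reservoirs.

Jara \cite{J} proved that the density of particles converges to the solution of $\partial_t u=\Delta\phi(u)$, where $\phi(\rho)$ is the equilibrium mean of $g$ at density $\rho$. His theorem concerns bounded profiles and covers two situations. Either $g$ is Lipschitz with uniformly linear growth and the initial entropy is $O(3^n)$, or $g$ is nondecreasing and the initial law lies stochastically between two equilibria. Uniqueness for the equation is a hypothesis, verified when $\phi'$ is bounded away from $0$ and $\infty$. Later work on the gasket \cite{C,CG,MT} deals with exclusion and Glauber--Kawasaki dynamics. To our knowledge the theorem of \cite{J} has not been improved.

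These hypotheses leave out rates such as $g(k)=1+b/k$, $b>2$, for which the mass in excess of a critical density condenses into tall piles \cite{E,GSS}. Such rates are not well understood even on the torus. There, Stamatakis \cite{S} obtained the hydrodynamic limit for smooth subcritical profiles. For general profiles, Loulakis and Stamatakis \cite{LS} obtained an equation for generalized Young measures. Their closed equation for the density is conditional on a two-blocks estimate, which they left open.

Our main result, Theorem \ref{t1}, only asks that the initial states have a profile, which can be any finite measure. It applies to every rate with a limit in $(0,\infty]$, however fast or irregularly it grows, and to a class of bounded oscillating rates. Theorem \ref{t2} applies to every rate admitting nontrivial product equilibria, when the process starts from a regular local equilibrium. One would like to allow all rates and all initial states at once. Theorem \ref{t3} shows that this is impossible, even for $g(k)=2+\sin\log k$. For rates that vary slowly, our condition is necessary and sufficient. For oscillating rates it involves the exponent $\log(5/3)/\log 3$, which is optimal. We do not obtain a necessary and sufficient condition for completely irregular rates. Finally, Theorem \ref{t6} gives the closed equation on the torus, in any dimension, for bounded convergent rates and all bounded profiles.

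Like \cite{J}, we use the $H_{-1}$-norm method of Chang and Yau \cite{CY}. The main observation is that tall piles need not be cut off, because they contribute to the evolution of the norm with the favorable sign. For the remaining sites we need a one-block estimate \cite{GPV}, and we prove one with no assumption on the rate or on the entropy. The point is that very large ratios between values of $g$ can be reduced with almost no effect on the sequence of jumps. After this reduction the entropy is $O(n9^n)$, which is negligible compared with the space-time volume $15^n$.

Section \ref{s2} collects facts about the gasket, and Section \ref{s3} solves the equation for measure data. In Section \ref{s4} we state the results and reduce the main one to three lemmas. These are proved in Section \ref{s5}, together with the one-block estimate. Section \ref{s6} treats local equilibria and the torus. The counterexamples are in the Appendix. Constants $C$ never depend on $n$.

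\section{The Sierpinski gasket}\label{s2}

Let $V_0=\{a_0,a_1,a_2\}$ be the corners of $K$. An \emph{$n$-cell} is the image of $K$ under a composition of $n$ of the maps $x\mapsto (x+a_i)/2$. Let $V_n$ be the set of corners of $n$-cells and $V_n^0=V_n\setminus V_0$. We write $x\sim y$ for distinct corners of the same $n$-cell. The facts quoted without proof in this section can be found in \cite{Kig} and \cite[Section 2]{J}.

\subsection{The Laplacian operator in $K$}
The measures $\mu_n=3^{-n}\sum_{x\in V_n^0}\delta_x$ converge weakly to a nonatomic measure $\mu$ of full support. Let $\<\cdot,\cdot\>_n$ be the inner product of $L^2(\mu_n)$, and set
\[
\Delta_nf(x)=5^n\sum_{y:\,y\sim x}\big(f(y)-f(x)\big),\qquad
\mc E_n(f)=(5/3)^n\sum_{x\sim y}\big(f(y)-f(x)\big)^2,
\]
where each bond is counted once. Then $\mc E_n(f,f')=-\<\Delta_nf,f'\>_n$ if $f'=0$ on $V_0$. The harmonic continuation to $K$ of $f:V_n\to\bb R$ satisfies
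\begin{equation}\label{holder}
|f(x)-f(y)|^2\le C|x-y|^{\log(5/3)/\log 2}\,\mc E_n(f).
\end{equation}

\subsection{The Green function in $K$}
The Green function $\mc G\ge 0$ is a continuous, symmetric, positive semidefinite kernel on $K$, which vanishes when one argument is in $V_0$. For $x\in V_n^0$ and $y\in K$,
\begin{equation}\label{green}
-\Delta_n\mc G(\cdot,y)(x)=3^n\psi_x(y),
\end{equation}
where $\psi_x\geq 0$ is the harmonic continuation of $\one_{\{x\}}$ and $\int\psi_x\,d\mu=3^{-n}$. The functions $\mc G(\cdot,y)$ span a dense subspace of $\mc C_0(K)$, the continuous functions vanishing on $V_0$.

Let $\mc M$ be the set of finite nonnegative measures on $K\setminus V_0$. For a signed measure $\pi$ put $\mc G\pi=\int\mc G(\cdot,y)\pi(dy)$ and $\|\pi\|_{-1}^2=\int\mc G\pi\,d\pi$. We have
\[
\|\mc G\pi\|_\infty\le C\|\pi\|_{-1},\qquad \|\pi\|_{-1}^2\le|\pi|(K)\,\|\mc G\pi\|_\infty .
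\]
Hence the measures in $\mc M$ of mass at most $M$ form a compact set, on which convergence in $\|\cdot\|_{-1}$ is convergence against $\mc C_0(K)$. For a function $f$ we write $\mc G_nf=\mc G(f\mu_n)$ and $\|f\|_{-1,n}=\|f\mu_n\|_{-1}$.

For $1\le k\le n$, a \emph{$k$-block} is the set of points of $V_n$ in an $(n-k)$-cell, corners excluded. The $k$-blocks are connected and disjoint, and they cover all but $O(3^{n-k})$ sites. Define
\[
c_{xy}=(5/3)^n\big(\mc G(x,x)+\mc G(y,y)-2\mc G(x,y)\big),\qquad c(x)=\sum_{y:\,y\sim x}c_{xy}.
\]

\begin{proposition}\label{foster}
We have $0\le c\le4$, and $\sum_{x\in B}c(x)\le2|B|+4$ for every block $B$.
\end{proposition}

\begin{proof}
By \eqref{green}, $c_{xy}$ is the effective resistance between $x$ and $y$ when the bonds are unit resistors and $V_0$ is wired. Thus $c_{xy}\le1$ for $x\sim y$. Resistances increase if we keep only the cell of $B$, unwired. This graph has $|B|+3$ vertices, so by Foster's theorem \cite{LP} the effective resistances of its bonds add up to $|B|+2$. Each bond is counted at most twice.
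\end{proof}

\section{The nonlinear heat equation in $K$}\label{s3}

Let $\phi:[0,\infty)\to[0,\infty)$ be nondecreasing and locally Lipschitz, with $\phi(0)=0$ and $\phi^*=\sup\phi\le\infty$. Fix $\alpha_i\ge0$, and let $h$ be the harmonic function with $h(a_i)=\phi(\alpha_i)$.

Let $\pi\in\mc M$ have Lebesgue decomposition $u\mu+\pi^s$, and let $v\in\mc C(K)$. We write $v=\phi(\pi)$ if $v=\phi(u)$ holds $\mu$-a.e.\ and $v=\phi^*$ holds $\pi^s$-a.e. There is at most one such $v$. An equivalent condition is that $v\ge0$ and, for all $\rho\ge0$,
\begin{equation}\label{graph}
\pi\le\rho\mu\ \text{ on }\{v<\phi(\rho)\},\qquad \pi\ge\rho\mu\ \text{ on }\{v>\phi(\rho)\}.
\end{equation}
(To recover the first form, let $\rho$ run over the rationals.) A \emph{weak solution} of
\begin{equation}\label{pde}
\partial_t\pi=\Delta\phi(\pi),\qquad \phi(\pi)(a_i)=\phi(\alpha_i),
\end{equation}
is a $\|\cdot\|_{-1}$-continuous curve $(\pi_t)_{t\ge0}$ in $\mc M$ of bounded mass, such that $v_t=\phi(\pi_t)$ exists for $t>0$, is jointly continuous on $(0,\infty)\times K$, and satisfies
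\begin{equation}\label{weak}
\mc G\pi_t-\mc G\pi_s=\int_s^t(h-v_{t'})\,dt',\qquad 0<s<t.
\end{equation}

\subsection{A discrete nonlinear equation}
We combine the scheme used in \cite{J} with estimates from Brezis' theory of gradient flows in $H_{-1}$ \cite{B}. Take $u_0^n\ge0$ with $u^n_0\mu_n\to\pi_0$ and bounded mass, and solve
\begin{equation}\label{ode}
\partial_tu^n=\Delta_nv^n,\quad v^n=\phi(u^n)\ \text{ on }V_n^0,\qquad v^n=h\ \text{ on }V_0.
\end{equation}
Summing \eqref{ode} over a level set shows that $\<(u^n-\alpha)^+,1\>_n$ is nonincreasing if $\alpha\ge\max\alpha_i$. The same holds for $\<(\alpha-u^n)^+,1\>_n$ if $0\le\alpha\le\min\alpha_i$. So $u^n$ is global and nonnegative, obeys the maximum principle, and has bounded mass.

\begin{theorem}\label{tpde}
For each $\pi_0\in\mc M$, equation \eqref{pde} has a unique weak solution. Moreover $u_t^n\mu_n\to\pi_t$ and $\|v_t-h\|_\infty\le C/t$.
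\end{theorem}

\begin{proof}
Let $\pi,\pi'$ be two solutions and $\zeta=\pi-\pi'$. From \eqref{weak} and the identity $\|\zeta_t\|_{-1}^2-\|\zeta_s\|_{-1}^2=\int(\mc G\zeta_t-\mc G\zeta_s)\,d(\zeta_t+\zeta_s)$ we get
\[
\frac d{dt}\|\zeta_t\|_{-1}^2=-2\int(v_t-v_t')\,d\zeta_t\le0,
\]
since $\phi$ is monotone and $v,v'\le\phi^*$. This proves uniqueness.

For existence we drop the index $n$ from $u^n,v^n$. For any fixed $r\ge0$,
\begin{equation}\label{evi}
\frac d{dt}\|u-r\|_{-1,n}^2=-2\<u-r,v-h\>_n\le-2\<u-r,\phi(r)-h\>_n .
\end{equation}
Put $e(t)=\mc E_n(v_t-h)=\|\partial_tu\|^2_{-1,n}$. Then $e'=-2\<\partial_tu,\partial_tv\>_n\le0$. Choose $\bar u\le\max\alpha_i$ with $\phi(\bar u)=h$, and let $J=\<\int_{\bar u}^u(\phi(\rho)-h)\,d\rho,1\>_n$. Then $J'=-e$ and $0\le J\le\<u-\bar u,v-h\>_n$. By \eqref{evi},
\[
t^2e(t)\le2\int_0^ts\,e(s)\,ds\le2\int_0^tJ\,ds\le\|u_0-\bar u\|_{-1,n}^2\le C.
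\]
Hence, along a subsequence, $u_t^n\mu_n\to\pi_t$ for all $t>0$, and the limit is continuous on $(0,\infty)$. By \eqref{holder}, the harmonic continuations of $v^n_t$, $t\ge\delta$, lie in a compact subset of $\mc C(K)$. Condition \eqref{graph} passes to the limit when the measures converge and the functions converge uniformly. Therefore $v_t^n\to v_t=\phi(\pi_t)$, and $t\mapsto v_t$ is continuous. Identity \eqref{weak} and the bound on $v_t-h$ follow from their discrete versions.

Finally, \eqref{evi} gives $\|\pi_t-r\mu\|_{-1}^2\le\|\pi_0-r\mu\|_{-1}^2+C_rt$ for continuous $r\ge0$. The measures $r\mu$ are dense in $\mc M$, so $\pi$ is continuous at $t=0$.
\end{proof}

\subsection{Approximate solutions}

\begin{lemma}\label{approx}
Given $T,\epsilon>0$, there is $r:[0,T]\times K\to[0,\infty)$, continuous together with $\partial_tr$, such that for all $t\le T$ we have $\int r_t\,d\mu\le2\sup_s\pi_s(K)$ and
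\[
\|r_t\mu-\pi_t\|_{-1}\le\epsilon,\qquad\|\mc G(\partial_tr_t\,\mu)+\phi(r_t)-h\|_\infty\le\epsilon .
\]
\end{lemma}

\begin{proof}
Take a finite continuous partition of unity $\{f_j\}$ with nonempty supports of diameter at most $\eta$. Choose $f_j'\in\mc C_0(K)$ with $0\le f_j'\le f_j$ and $\mu(f_j')\ge\mu(f_j)/2$, taking $f_j'=f_j$ if the support misses $V_0$. Let $P\pi=\sum_jf_j\,\pi(f_j')/\mu(f_j')$. As $\eta\to0$, we have $\|\mc G((P\pi)\mu)-\mc G\pi\|_\infty\to0$ uniformly over measures of bounded mass. Put
\[
r_t=\frac1\delta\int_{t+\delta'}^{t+\delta'+\delta}P\pi_s\,ds .
\]
By \eqref{weak}, $\mc G(\partial_tr_t\,\mu)$ tends uniformly, as $\eta\to0$, to the average of $h-v_s$ over the same time interval. By \eqref{graph}, $\phi(r_t(x))$ lies between the extrema of $v_s(y)$ over this interval and over $|y-x|\le\eta$. Now choose $\delta'$, then $\delta$, then $\eta$ small.
\end{proof}

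\section{Hydrodynamic limit for the zero-range process}\label{s4}

\subsection{The zero-range process}
A \emph{rate} is a function $g:\bb N_0\to[0,\infty)$ that vanishes exactly at $0$ and satisfies
\[
\phi^*:=\liminf_{k\to\infty}\,(g(k)!)^{1/k}\in(0,\infty],\qquad g(k)!=g(1)\cdots g(k).
\]
For $z<\phi^*$ let $\bar\nu_z(k)$ be the probability proportional to $z^k/g(k)!$, and let $R(z)$ be its mean. Let $\rho^*=\lim_{z\uparrow\phi^*}R(z)$. Define $\phi=R^{-1}$ on $[0,\rho^*)$ and $\phi=\phi^*$ on $[\rho^*,\infty)$. This function is locally Lipschitz, because $zR'(z)$ is the variance of $\bar\nu_z$. For finite $\rho\le\rho^*$ the law $\nu_\rho=\bar\nu_{\phi(\rho)}$ is well defined, and
\begin{equation}\label{moments}
\sum_kg(k)\nu_\rho(k)=\phi(\rho),\qquad\sum_kkg(k)\nu_\rho(k)=\phi(\rho)(\rho+1).
\end{equation}

Fix $\alpha_i\in[0,\rho^*)$. For $\xi\in\bb N_0^{V_n^0}$ put $|\xi|=\sum_x\xi(x)$. Set $g_x=g(\xi(x))$ for $x\in V_n^0$ and $g_{a_i}=\phi(\alpha_i)$. The process $\xi_t$ has generator $5^nL$, where
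\[
LF(\xi)=\sum_{x\in V_n}\sum_{y:\,y\sim x}g_x\big[F(\xi-\delta_x+\delta_y)-F(\xi)\big]
\]
and $\delta_{a_i}=0$. The product measure $\bar\nu_h$ with marginals $\bar\nu_{h(x)}$ is invariant.

Let $\pi^n_t=\xi_t\mu_n$. We say that the initial states \emph{have profile} $\pi_0\in\mc M$ if $3^{-n}|\xi_0|$ is tight and $\|\pi_0^n-\pi_0\|_{-1}\to0$ in probability. This is the case whenever $\pi_0^n\to\pi_0$ weakly, in probability. We say that \emph{the hydrodynamic limit holds} if, for every $T$,
\[
\sup_{t\le T}\|\pi_t^n-\pi_t\|_{-1}\to0\quad\text{in probability},
\]
where $\pi_t$ is the weak solution of \eqref{pde}.

\subsection{The results}
According to \eqref{pde}, a tall pile evaporates whenever its surroundings have fugacity $z<\phi^*$. For a single site fed at rate $z$, the mean time to go from $k$ to $k-1$ particles is
\[
\tau_z(k)=\sum_{j\ge k}\frac{z^{j-k}}{g(k)\cdots g(j)} .
\]
Let $\beta=\log(5/3)/\log3$, so that $5^n=(3^n)^{1+\beta}$. We consider two conditions.
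\begin{itemize}
\item[\bf(L)] $\liminf_kg(k)=\phi^*$.
\item[\bf(E)] $g$ is bounded, the $\alpha_i$ are positive, and for each $z\in(0,\phi^*)$ there is $\gamma\in[0,\beta)$ with $\tau_z(k)=O(k^\gamma)$.
\end{itemize}
Condition {\bf(L)} holds if $g$ has a limit in $(0,\infty]$. In particular it holds in both situations of \cite{J}. Periodic rates are examples for {\bf(E)}.

\begin{theorem}\label{t1}
Assume {\bf(L)} or {\bf(E)}. Then the hydrodynamic limit holds for all initial states having a profile $\pi_0\in\mc M$. Under {\bf(L)}, if in addition $\bb E\|\pi_0^n-\pi_0\|_{-1}^2\to0$, then $\bb E\|\pi_t^n-\pi_t\|_{-1}^2\to0$ for every $t$.
\end{theorem}

\begin{theorem}\label{t2}
Let $g$ be any rate. Let $u_0:K\to(0,\rho^*)$ satisfy $\phi(u_0)=h+\mc G(f\mu)$ for a bounded measurable $f$. Then the hydrodynamic limit holds for the process started from the product measure with marginals $\nu_{u_0(x)}$.
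\end{theorem}

\begin{theorem}\label{t3}
Let $g$ be a rate such that either
\begin{itemize}
\item[a)] $\tau_z(k)$ is not $O(k^{1+\beta})$ for some $z\in(0,\phi^*)$, or
\item[b)] $\sum_{j=1}^k1/g(j)$ is not $O(k^{1+\beta})$.
\end{itemize}
Then the hydrodynamic limit fails for some $\alpha_0=\alpha_1=\alpha_2\in(0,\rho^*)$ and some initial states having a profile.
\end{theorem}

\begin{corollary}\label{cor}
If $\log(g(k+1)/g(k))=o(1/\log k)$, then the hydrodynamic limit holds for all $\alpha_i$ and all initial states having a profile if and only if {\bf(L)} holds. In {\bf(E)}, the exponent $\beta$ cannot be replaced by a larger one.
\end{corollary}

\subsection{The $H_{-1}$-norm method: martingale representation}
Fix $T$ and $M$. Let $\sigma$ be the exit time from the finite set $S=\{|\xi|\le M3^n\}$. For $t\le T$ define
\[
p(\xi)=\bb E\int_0^{t\wedge\sigma}\one\{\xi_s=\xi\}\,ds,\qquad
[F]_t=\bb E\int_0^{t\wedge\sigma}3^{-n}\sum_{x\in V_n^0}F\,ds .
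\]
Here $F$ depends on $(s,x,\xi_s)$, and inside $[\,\cdot\,]_t$ we abbreviate $\xi_s(x)$ to $\xi$.

Since $5^nL\xi(x)=\Delta_n(g_\cdot-h)(x)$, the process
\begin{equation}\label{lin}
\mc G\pi_t^n(x)-th(x)+\int_0^tg_x(\xi_s)\,ds,
\end{equation}
stopped at $\sigma$, is a martingale. Consequently, for every rate and every initial law,
\begin{equation}\label{apriori}
[\xi]_t\le MT,\qquad \max_{x\in V_n}p(g_x)\le C.
\end{equation}

The next computation is a version of the one in \cite{J}. Let $r\ge0$ be differentiable in time. Put $Q=\|\xi-r\|_{-1,n}^2$ and $W=\mc G_n(\xi-r)$. A jump from $x$ to $y$ changes $Q$ by
\begin{equation}\label{jump}
2\cdot3^{-n}\big(W(y)-W(x)\big)+15^{-n}c_{xy}.
\end{equation}
The first term contributes $-2\mc E_n(g_\cdot,W)=-2\<g(\xi)-h,\xi-r\>_n$ to $5^nLQ$. Therefore
\begin{equation}\label{drift}
(\partial_t+5^nL)Q=-2\<\xi-r,\mc G_n\partial_tr+\phi(r)-h\>_n-2\<\mc F,1\>_n+O(3^{-n}),
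\end{equation}
where
\[
\mc F=\big(g(\xi)-\phi(r)\big)(\xi-r)-\tfrac12\,c\,g(\xi).
\]

By conditioning on $\xi_0$, it suffices to prove the first part of Theorem \ref{t1} for deterministic initial states with $|\xi_0|\le C3^n$. We assume this, and {\bf(L)} or {\bf(E)}, in the next three lemmas.

\begin{lemma}\label{l0}
If $M$ is large enough, then $\bb P(\sigma\le T)\to0$.
\end{lemma}

\begin{lemma}\label{l1}
Let $r$ be continuous on $[0,T]\times K$. Every subsequence has a further subsequence along which $\liminf_{A\to\infty}\liminf_n[\mc F\one\{\xi<A\}]_t\ge0$.
\end{lemma}

\begin{lemma}\label{l2}
For $0<z<\phi^*$, we have $\liminf_{A\to\infty}\liminf_n[(g(\xi)-z)\,\xi\,\one\{\xi\ge A\}]_t\ge0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t1}]
Take $r$ from Lemma \ref{approx}, with $\epsilon<1$, and let $\bar r=\max r$. Before time $\sigma$ and for large $n$, the first term on the right of \eqref{drift} is at most $C\epsilon$, with $C$ independent of $\epsilon$. At a site with $\xi\ge A$,
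\[
\mc F\ge\Big\{\Big(1-\frac{\bar r+2}A\Big)g(\xi)-\phi(\bar r)\Big\}\xi .
\]
Since $\phi(\bar r)\le\phi^*$, we may apply Lemma \ref{l2} with some $z\ge\phi(\bar r)-\epsilon$. Together with Lemma \ref{l1} and \eqref{apriori}, this gives $\liminf_n[\mc F]_t\ge-\epsilon MT$. By Dynkin's formula, $\limsup_n\bb EQ_{t\wedge\sigma}\le C\epsilon$. Lemmas \ref{approx} and \ref{l0} now show that $\pi^n_t\to\pi_t$ in probability for each $t$.

To get uniformity in $t$, fix $x\in\bigcup_mV_m^0$. By \eqref{apriori}, the stopped martingale \eqref{lin} has variance at most $C3^{-n}\mc E_n(\mc G(\cdot,x))=C3^{-n}\mc G(x,x)$. Hence $\mc G\pi_t^n(x)-th(x)$ is nonincreasing in $t$, up to an error that vanishes uniformly in probability. Its limit is continuous, so it converges uniformly on $[0,T]$. Before $\sigma$ the functions $\mc G\pi^n_t$ are equicontinuous on $K$, and the first assertion follows.

For the second assertion we show that uniform integrability of $Q=\|\pi^n\|_{-1}^2$ is preserved. Under {\bf(L)} we have $\liminf g>\max h$. So \eqref{drift} with $r=0$ shows that for every $C_1$ there is $C_2$ with $5^nLQ\le C_2-C_1\<g(\xi),1\>_n$. Since $\mc E_n(W)=Q$, the square of \eqref{jump} is at most $C15^{-n}(1+Q)$. Taking $C_1$ large, we get $5^nL(1+Q)^2\le C(1+Q)$. Thus $\bb E(Q_t|\xi_0)\le Q_0+Ct$ and $\bb E(Q_t^2|\xi_0)\le e^{Ct}(1+Q_0)^2$. We use the first bound when $Q_0$ is large and the second otherwise.
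\end{proof}

\section{The one-block estimate}\label{s5}

In the next theorem the rate and the initial laws are arbitrary. As in \cite{LS}, local equilibrium is expressed through a Young measure.

\begin{theorem}\label{ob}
Let $\theta=\theta^n_s(x)$ be deterministic functions, continuous in $s$, with values in a compact set $\Theta\subset\bb R^2$. Assume that $\int_0^T3^{-n}\sum_{x\sim y}|\theta^n_s(x)-\theta^n_s(y)|\,ds\to0$. Every subsequence has a further subsequence for which there is a finite measure $\lambda(ds,d\theta,d\rho)$, carried by $\{\rho\le\rho^*\}$ and with $\int(\rho+\phi(\rho))\,d\lambda<\infty$, such that
\begin{align}
\lim_n\,[f(\theta)\one\{\xi=j\}]_t&=\int_{s\le t}f(\theta)\nu_\rho(j)\,d\lambda,\label{ob1}\\
\limsup_n\,[c\,g(\xi)\one\{\xi<A\}]_t&\le2\int_{s\le t}\phi(\rho)\,d\lambda\label{ob2}
\end{align}
for all $t\le T$, $f\in\mc C(\Theta)$ and $j,A\in\bb N_0$.
\end{theorem}

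\subsection{Proof of the one-block estimate}
Put $q_x(\zeta)=g(\zeta(x)+1)\,p(\zeta+\delta_x)$ for $x\in V_n^0$, and $q_{a_i}=\phi(\alpha_i)p$. Then $\|q_x\|_1=p(g_x)\le C$. For bounded $F$, Dynkin's formula gives
\begin{equation}\label{dynkin}
\sum_\zeta\sum_{x\sim y}(q_x-q_y)(\zeta)\big[F(\zeta+\delta_x)-F(\zeta+\delta_y)\big]=-p(LF)\le2\cdot5^{-n}\|F\|_\infty .
\end{equation}
We write $\sum'$ for the sum over bonds with both ends in $V_n^0$. The following lemma says that detailed balance nearly holds across most bonds.

\begin{lemma}\label{db}
$\sum'\|q_x-q_y\|_1^2\le Cn(9/5)^n$. In particular $3^{-n}\sum'\|q_x-q_y\|_1\to0$.
\end{lemma}

\begin{proof}
We first compress the rates. Let $N=\lfloor M3^n\rfloor$ and $\Lambda=45^n$. Let $1=b_0<b_1<\dots<b_l$, with $l\le N$, be the elements of $\{g(k)\vee1:0\le k\le N\}$. Define
\[
\tilde b_0=1,\qquad\tilde b_i/\tilde b_{i-1}=(b_i/b_{i-1})\wedge\Lambda,\qquad\tilde b=b\vee\Lambda^{-1}\ \text{ for }0<b<1 .
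\]
If $b\le b_i$ and $\tilde b$ is defined, then $b/b_i$ and $\tilde b/\tilde b_i$ are either equal or both at most $1/\Lambda$.

Let $\tilde g(k)$ be the image of $g(k)$ under $b\mapsto\tilde b$, so that $\Lambda^{-1}\le\tilde g(k)\le\Lambda^N$ for $1\le k\le N$. For $\xi\in S$ let $m(\xi)=1\vee\max_xg(\xi(x))$, and put $\tilde p=p\,m/\tilde m$. Define $\tilde q_x$ from $\tilde g,\tilde p$ as $q_x$ was defined from $g,p$. By the previous observation, both $|\tilde p-p|$ and $|\tilde g(\xi(x))\tilde p-g(\xi(x))p|$ are at most $p\,m/\Lambda$. By \eqref{apriori}, $\sum_\xi p\,m\le C3^n$. Hence $\sum_x\|\tilde q_x-q_x\|_1\le C5^{-n}$, and
\begin{equation}\label{dynkin2}
\sum_{\zeta\in S}\sum_{x\sim y}(\tilde q_x-\tilde q_y)(\zeta)\big[F(\zeta+\delta_x)-F(\zeta+\delta_y)\big]\le C5^{-n}\|F\|_\infty .
\end{equation}

On $S$ let $\omega(\xi)=\prod_x1/\tilde g(\xi(x))!$, and define $\epsilon$ by $\epsilon\sum_S\omega=1$. Take $F=\log(\tilde p/\omega+\epsilon)$ on $S$ and $F=\log\epsilon$ elsewhere. Since $\Lambda^{-N^2}\le\omega\le\Lambda^N$ and $|S|\le e^{C3^n}$, we have $\|F\|_\infty\le Cn9^n$.

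The functions $s_x=\tilde q_x+\epsilon\omega$ and $s=\tilde p+\epsilon\omega$ have bounded $\ell^1(S)$ norms. For $x\in V_n^0$ we have $s_x(\zeta)=\omega(\zeta)e^{F(\zeta+\delta_x)}$. An interior bond thus contributes to \eqref{dynkin2}
\[
\sum_{S}(s_x-s_y)\log\frac{s_x}{s_y}\ge\sum_S\frac{(s_x-s_y)^2}{s_x+s_y}\ge C^{-1}\|\tilde q_x-\tilde q_y\|_1^2 .
\]
Each of the six bonds $x\sim a_i$ contributes
\[
\sum_S\big(\tilde q_x-\phi(\alpha_i)\tilde p\big)\log\frac{s_x}s\ge-\sum_S\big(s+\phi(\alpha_i)s_x\big)\ge-C .
\]
This proves the bound for $\tilde q$, and hence for $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ob}]
We use $p$ with $t=T$. Fix $k$. For a $k$-block $B$ let $\epsilon_B=\max_{x,y\in B}\|q_x-q_y\|_1$. Since $B$ is connected, $3^{-n}\sum_B\epsilon_B\to0$. For $b=1$ or $b=c$ put
\[
m_i^b=\frac1{|B|}\sum_{x\in B}b(x)\one\{\xi(x)=i\},\qquad
D^b_{ij}=g(i+1)m_{i+1}^bm_j^1-g(j+1)m_i^bm_{j+1}^1 .
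\]
Integrate $b(x)\one\{\zeta(x)=i,\zeta(y)=j\}D^b_{ij}(\zeta)$ against $q_x-q_y$, and average over $x\ne y$ in $B$. Removing one particle changes $D^b_{ij}$ by $O(1/|B|)$, so
\begin{equation}\label{det}
p\big((D^b_{ij})^2\big)\le C_{ij}\big(\epsilon_B+1/|B|\big).
\end{equation}

Pick a point $x_B$ in each block. Define a measure $\lambda_{n,k}$ on the compact space $[0,T]\times\Theta\times[0,1]^{\bb N_0}\times[0,4]^{\bb N_0}$ by
\[
\int\Psi\,d\lambda_{n,k}=3^{-n}\sum_B|B|\,\bb E\int_0^{T\wedge\sigma}\Psi\big(s,\theta_s^n(x_B),m^1,m^c\big)\,ds .
\]
Let $\lambda$ be a limit point as $n\to\infty$ along a diagonal subsequence, and then $k\to\infty$. Its time marginal has a bounded density. By \eqref{apriori}, $\int(1-\sum_{j<A}m_j^1)\,d\lambda\le MT/A$, so $m^1$ is $\lambda$-a.e.\ a probability. Also $\int\sum_j(j+g(j))m_j^1\,d\lambda<\infty$. By Proposition \ref{foster} and \eqref{det}, $\lambda$-a.e.\ we have $\sum_im_i^c\le2$ and $D^b_{ij}=0$ for all $i,j,b$.

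Choose $j$ with $m_j^1>0$ and set $z=g(j+1)m^1_{j+1}/m^1_j$. Then $g(i+1)m_{i+1}^b=zm_i^b$ for all $i$. For $b=1$ this says that $m^1=\nu_\rho$ and $z=\phi(\rho)$, where $\rho\le\rho^*$ is the mean of $m^1$. For $b=c$ it gives $\sum_ig(i)m^c_i\le2\phi(\rho)$.

The brackets in \eqref{ob1} and \eqref{ob2} differ from the corresponding integrals against $\lambda_{n,k}$ by $O(3^{-k})+o(1)$. So the image of $\lambda$ under $(s,\theta,\rho)$ has the required properties.
\end{proof}

\subsection{Proofs of Lemmas \ref{l0}, \ref{l1} and \ref{l2}}

\begin{proof}[Proof of Lemma \ref{l0}]
Particles enter at rate $O(5^n)$, and the marginals of $\bar\nu_h$ have uniformly bounded exponential moments. Hence for every $C_1$ there is $M$ such that the stationary process satisfies
\begin{equation}\label{stat}
\bb P_{\bar\nu_h}(\sigma\le T)\le(1+C5^n)\,\bar\nu_h\big(|\xi|>M3^n-1\big)\le e^{-C_13^n}.
\end{equation}
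Under {\bf(E)} we have $\bar\nu_h(\xi_0)\ge e^{-C3^n}$, and the lemma follows.

Under {\bf(L)} we use a coupling from queueing theory (cf.\ \cite{SY}). Choose $z\in(\max h,\phi^*)$ and $A$ such that $g(k)\ge g'(k):=z\one\{k>A\}$ for all $k$. Let $\xi'$ be the process with rate function $g'$, with the same initial state and the same arrivals from the reservoirs. Send the $j$-th particle leaving $x$ to the same random neighbor in both processes.

Let $U_x,U_x'$ count the departures from $x$. If $U\ge U'$ and $U_x=U_x'$, then $\xi(x)\ge\xi'(x)$, and so $g(\xi(x))\ge g'(\xi'(x))$. We can then make $U_x$ jump whenever $U_x'$ does. Thus $U\ge U'$ at all times. At least as many particles have left the first system as the second, so $|\xi_t|\le|\xi_t'|$.

Let $\zeta_t$ be the stationary process with rate $z\one\{k\ge1\}$. Then $A+\zeta_t$ evolves with the nondecreasing rate function $g'$. Under the basic coupling, $\sum_x(\xi_t'-A-\zeta_t)^+(x)$ does not increase. Hence $|\xi_t|\le|\xi_0|+A|V_n|+|\zeta_t|$, and we apply \eqref{stat} to $\zeta$.
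\end{proof}

\begin{proof}[Proof of Lemma \ref{l1}]
By Theorem \ref{ob} with $\theta=(r,0)$,
\[
\liminf_n\,[\mc F\one\{\xi<A\}]_t\ge\int_{s\le t}\Big\{\sum_{j<A}\big(g(j)-\phi(r)\big)(j-r)\nu_\rho(j)-\phi(\rho)\Big\}d\lambda .
\]
The integrand is at least $-C(\rho+\phi(\rho))$. Fatou's lemma and \eqref{moments} give
\begin{equation}\label{diss}
\liminf_{A\to\infty}\liminf_n\,[\mc F\one\{\xi<A\}]_t\ge\int_{s\le t}\big(\phi(\rho)-\phi(r)\big)(\rho-r)\,d\lambda,
\end{equation}
and the right side is nonnegative.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l2}]
Under {\bf(L)} the integrand is nonnegative for large $A$. Assume {\bf(E)}. We first show that
\begin{equation}\label{dir}
{\sum}'\|\sqrt{q_x}-\sqrt{q_y}\|_2^2\le C(3/5)^n .
\end{equation}
Let $f=p/\bar\nu_h$, so that $f\le e^{C3^n}$. Put $f_1=f+5^{-n}$ and $F=\log f_1$. By the invariance of $\bar\nu_h$ and the inequality $\log a\le2(\sqrt a-1)$,
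\[
-p(LF)=-\bar\nu_h(f_1LF)\ge\sum_\zeta\bar\nu_h(\zeta)\sum_x\sum_{y:\,y\sim x}h(x)\Big(\sqrt{f_1(\zeta+\delta_x)}-\sqrt{f_1(\zeta+\delta_y)}\Big)^2 .
\]
The left side is $O((3/5)^n)$ by \eqref{dynkin}. This bound on the right side persists when $f_1$ is replaced by $f$. Now \eqref{dir} follows, because $q_x(\zeta)=h(x)\bar\nu_h(\zeta)f(\zeta+\delta_x)$, $\min h>0$ and $\mc E_n(\sqrt h)\le C$.

Fix $z<z_1<z_2<\phi^*$. Condition {\bf(E)} at $z_2$ gives, for $1\le i\le k$,
\[
\Pi(k,i):=\frac{z_1^i}{g(k)g(k-1)\cdots g(k-i+1)}\le C(z_1/z_2)^ik^\gamma .
\]
Let $\chi(k)=k\one\{k\ge A\}$ and $\chi_j(k)=\chi(k)\one\{2^j\le k<2^{j+1}\}$. Only the $O(n)$ indices with $A/2<2^j\le M3^n$ matter. Fix one of them. Let $l=C_0j$, where the integer $C_0$ satisfies $(z_1/z_2)^{C_0}\le1/8$. For $A$ large we have $l\le2^j$. Put $b=\lceil l\|g\|_\infty/(z_1-z)\rceil$.

Let $B_x$ consist of $b$ sites other than $x$ that are closest to $x$ in the graph $V_n^0$. Define
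\[
\hat g=\frac1b\sum_{y\in B_x}g_y,\qquad d_x(k)=\frac1b\sum_{y\in B_x}\ \sum_{\zeta:\,\zeta(x)=k}\big(\sqrt{q_x(\zeta)}-\sqrt{q_y(\zeta)}\big)^2 .
\]
Each $y\in B_x$ is joined to $x$ by a path of length at most $b\le Cn$, and balls of radius $b$ have $O(b^2)$ sites. So \eqref{dir} gives $3^{-n}\sum_{x,k}d_x(k)\le Cn^35^{-n}$.

We show that tall piles rarely see $\hat g\le z$. For $2^j\le k<2^{j+1}$ and $0\le i\le l$ put
\[
P_i=p\big(\xi(x)=k-i,\ \hat g\le z+i\|g\|_\infty/b\big).
\]
For $i<l$ let $Z=\{\zeta:\zeta(x)=k-i-1,\ \hat g(\zeta)\le z+i\|g\|_\infty/b\}$. Then $q_x(Z)=g(k-i)P_i$. Adding a particle raises $\hat g$ by at most $\|g\|_\infty/b$, so $b^{-1}\sum_{y\in B_x}q_y(Z)\le z_1P_{i+1}$. The triangle inequality in $\ell^2(Z\times B_x)$ yields
\[
\sqrt{g(k-i)P_i}\le\sqrt{z_1P_{i+1}}+\sqrt{d_x(k-i-1)} .
\]
Iterating,
\[
\sqrt{P_0}\le\sqrt{\Pi(k,l)\,p(\xi(x)=k-l)}+\sum_{i=1}^l\sqrt{\Pi(k,i)\,d_x(k-i)/z_1}.
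\]
We square this, multiply by $k$, and sum over $k$ and $x$:
\begin{equation}\label{hardy}
[\chi_j(\xi)\one\{\hat g\le z\}]_t\le C2^{j(1+\gamma)}\big(8^{-j}+n^55^{-n}\big)\le C2^{-j}+Cn^53^{n(\gamma-\beta)} .
\end{equation}

Next we integrate $q_y\le(1+1/n)q_x+(1+n)(\sqrt{q_x}-\sqrt{q_y})^2$ against $\chi_j(\zeta(x))$. This gives
\[
[\hat g\,\chi_j(\xi)]_t\le(1+1/n)\,[g(\xi)\chi_j(\xi-1)]_t+Cn^4(3/5)^n .
\]
Combine this with \eqref{hardy}, using $z\le\hat g+z\one\{\hat g\le z\}$, and sum over $j$. Since $\chi$ is nondecreasing and $[g(\xi)\chi(\xi)]_t\le C$, we obtain $z[\chi(\xi)]_t\le[g(\xi)\chi(\xi)]_t+C/A+o(1)$.
\end{proof}

\section{Local equilibria and the torus}\label{s6}

\subsection{Proof of Theorem \ref{t2}}
Lemma \ref{l2} is no longer available. Instead we show that tall piles carry no mass, by combining \eqref{drift} with Yau's relative entropy method \cite{Y}.

\emph{Step 1: regularity.} Let $u,v$ solve \eqref{ode} with initial value $u_0|_{V_n}$. Then $u$ stays in a fixed compact set $I\subset(0,\rho^*)$. By \eqref{green}, $\Delta_nv_0$ is bounded, and hence so is $e(0)$. Put $w=\partial_tv$. From $e'=-2\<R'(v)w,w\>_n$ we get $\int_0^T\<w,w\>_n\,dt\le C$. Differentiating \eqref{ode},
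\[
R'(v)\partial_tw=\Delta_nw-R''(v)w^2,\qquad w|_{V_0}=0 .
\]
By \eqref{holder}, $\|w\|_\infty^2\le C\mc E_n(w)$. Therefore
\[
\frac d{dt}\<R'(v)w,w\>_n\le-2\mc E_n(w)+C\|w\|_\infty\<w,w\>_n\le-\mc E_n(w)+C\<w,w\>_n^2 .
\]
Gronwall's lemma gives $\int_0^T\mc E_n(w)\,dt\le C$, so $\int_0^T\|w\|_\infty\,dt\le C$. The maximum principle gives $\frac d{dt}\|w\|_\infty\le C\|w\|_\infty^2$, so $w$ is bounded.

Thus $\theta=(u,\partial_tu/v)$ is bounded and $\int_0^T\mc E_n(\theta)\,dt\le C$. Theorem \ref{ob} applies, and we work along a subsequence that it provides.

Let $\nu^t$ be the product measure with marginals $\nu_{u_t(x)}$. We have $|\log(\nu^t/\bar\nu_h)|\le C(3^n+|\xi|)$. Since $3^{-n}|\xi_0|$ converges in probability, \eqref{stat} shows that $\bb P(\sigma\le T)\to0$ for large $M$.

\emph{Step 2: the $H_{-1}$ norm.} Put
\[
\kappa(t)=\lim_{A\to\infty}\limsup_n\,[\xi\one\{\xi\ge A\}]_t,\qquad\mc D(t)=\int_{s\le t}\big(\phi(\rho)-\phi(u)\big)(\rho-u)\,d\lambda .
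\]
With $r=u$ the first term on the right of \eqref{drift} vanishes, and $\bb EQ_0\to0$. Moreover $\mc F\ge\xi g(\xi)/2-C(1+\xi)$. Using \eqref{diss} on $\{\xi<A\}$, we get
\begin{equation}\label{step2}
\limsup_n\bb EQ_{t\wedge\sigma}+2\mc D(t)\le C\kappa(t),\qquad[\xi g(\xi)]_T\le C .
\end{equation}

\emph{Step 3: entropy.} Define $f_t$ by $f_t(\xi)\nu^t(\xi)=\bb P(\xi_t=\xi,\,t<\sigma)$. Comparison with $\bar\nu_h$ gives $f_t\le e^{C3^n}$. Let $\epsilon=9^{-n}$, $F=\log(1+f_t/\epsilon)$ and $H(t)=\nu^t((f_t+\epsilon)F)$. Then $H(0)\le Cn$ and $H(t)\le C3^n$. For finitely supported $G$, direct computation gives
\[
5^n\nu^t(LG)=\nu^t\Big(G\sum_x\frac{\partial_tu}v(g_x-v)\Big),\qquad\partial_t\log\nu^t=\sum_x\frac{\partial_tu}v\phi'(u)\big(\xi(x)-u\big).
\]
Let $Y=(\partial_tu/v)\{g(\xi)-\phi(u)-\phi'(u)(\xi-u)\}$. We use the forward equation, the inequality $(f_t+\epsilon)LF\le Lf_t$, and the fact that $\nu^t(f_t)$ is nonincreasing. They give
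\[
H'(t)\le\nu^t\Big((f_t-\epsilon F)\sum_xY\Big)\le\nu^t\Big(f_t\sum_xY\Big)+C .
\]
Hence $3^{-n}H(t)\le[Y]_t+o(1)$. For $u\in I$ and $\rho\ge0$,
\[
|\phi(\rho)-\phi(u)-\phi'(u)(\rho-u)|\le C\big(\phi(\rho)-\phi(u)\big)(\rho-u).
\]
Near $\rho=u$ this is Taylor's formula, and elsewhere both factors on the right are bounded away from zero. We apply \eqref{ob1} to $Y\one\{\xi<A\}$, and we note that $[g(\xi)\one\{\xi\ge A\}]_T\le C/A$ by \eqref{step2}. Letting $A\to\infty$,
\[
\limsup_n3^{-n}H(t)\le C\mc D(t)+C\kappa(t)\le C\kappa(t).
\]

Choose $a>0$ with $e^a\max_I\phi<\phi^*$, and let $X=a\sum_x\xi(x)\one\{\xi(x)\ge A\}$. The entropy inequality gives $\nu^t(f_tX)\le H(t)+1+\log\nu^t(e^X)$. As $A\to\infty$, $3^{-n}\log\nu^t(e^X)\to0$ uniformly in $n$ and $t$. Integrating in time, we find $\kappa(t)\le C\int_0^t\kappa(s)\,ds$, so $\kappa=0$.

By \eqref{step2} and Theorem \ref{tpde}, $\pi_t^n\to\pi_t$ in probability. Uniformity in $t$ follows as in Theorem \ref{t1}. \qed

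\subsection{Condensing processes on the torus}
Consider the process on $(\bb Z/N\bb Z)^d$ in which a particle jumps from $x$ to each neighbor at rate $N^2g(\xi(x))$. Let $\pi_t^N=N^{-d}\sum_x\xi_t(x)\delta_{x/N}$. For $0\le u_0\in L^\infty(\bb T^d)$, the equation $\partial_tu=\Delta\phi(u)$ has a unique bounded weak solution, since $\phi$ is continuous and nondecreasing \cite{B,V}.

\begin{theorem}\label{t6}
Let $g$ be a bounded rate satisfying {\bf(L)}, for instance $g(k)=1+b/k$ with $b\ge0$. Let $u_0\ge0$ be bounded, possibly larger than $\rho^*$. Suppose that $\pi_0^N\to u_0\,dx$ weakly in probability and that $N^{-d}\sum_x\xi_0(x)^2$ is tight. Then $\pi_t^N\to u_t\,dx$ weakly in probability, for every $t$.
\end{theorem}

\begin{proof}
We may take $\xi_0$ deterministic, with $\sum_x\xi_0(x)^2\le CN^d$. The norms $\|\cdot\|_{-1}$ and $\|\cdot\|_{-1,N}$ now refer to the mean-zero part of a function. Choose a smooth $\phi_\epsilon$ with $\phi_\epsilon'>0$ and $|\phi_\epsilon-\phi|\le\epsilon$ on $[0,\|u_0\|_\infty]$. Choose a mollification $r_0$ of $u_0$ with $\|r_0-u_0\|^2_{-1}\le\epsilon$. The solution of $\partial_tr=\Delta\phi_\epsilon(r)$ is smooth and takes values in $[0,\|u_0\|_\infty]$. Also
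\[
\frac d{dt}\|r-u\|_{-1}^2=-2\int(r-u)\big(\phi_\epsilon(r)-\phi(u)\big)dx\le C\epsilon .
\]

Let $Q=\|\xi-r\|_{-1,N}^2$. The second moment bound controls the high Fourier modes, so $\limsup Q_0\le\epsilon$. By conservation of mass, the mean of $\xi_t-r_t$ tends to $0$. The computation \eqref{drift} therefore gives
\[
(\partial_t+N^2L)Q\le-2N^{-d}\sum_x\mc F+C\epsilon+o(1)(1+Q),
\]
where now $c=2(1-N^{-d})$ by Foster's theorem and symmetry.

Since $g$ is bounded above and below on $k\ge1$, the proof of Lemma \ref{db} works with $\tilde g=g$, $\tilde p=p$ and $\|F\|_\infty\le CN^d$. It gives $\sum_{x\sim y}\|q_x-q_y\|_1^2\le CN^{d-2}$. So Theorem \ref{ob} and Lemma \ref{l1} hold, with cubes as blocks. Lemma \ref{l2} is immediate from {\bf(L)}. As in Theorem \ref{t1}, $\limsup\bb EQ_t\le C\epsilon$. Hence every Fourier coefficient of $\pi_t^N$ converges in probability to that of $u_t$.
\end{proof}

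\appendix
\section{Piles that do not evaporate}

\begin{proof}[Proof of Theorem \ref{t3}]
By Theorem \ref{tpde}, $v_t<\phi^*$ on $K$ for large $t$, and then $\pi_t$ has no atoms. Fix $x\in V_1^0$. It suffices to find, along a subsequence, initial states having a profile and such that $\bb P(\xi_t(x)\ge3^n)\to1$ for every $t$.

a) Take $z_1\in(z,\phi^*)$ and write $\nu=\bar\nu_{z_1}$. We claim that $\nu(k)/(j^{1+\beta}\nu(j))$ is unbounded over $1\le j<k\le2j$. Otherwise, iteration would give $\nu(k)/\nu(j)\le\exp(C\log^2k)$ for all $1\le j<k$. Splitting the following sum at $k=2j$, we would get
\[
z\tau_z(j+1)=\sum_{k>j}(z/z_1)^{k-j}\,\nu(k)/\nu(j)=O(j^{1+\beta}),
\]
contrary to the hypothesis.

Take pairs $(j,k)$ along which the ratio diverges, and define $n$ by $3^n\le j<3^{n+1}$. We may assume that $k/3^n$ converges. Let $\phi(\alpha_i)=z_1$, and start from the invariant measure conditioned on $\xi(x)=k$. These states have a profile. In the stationary process, the mean number of jumps of $\xi(x)$ from $j+1$ to $j$ before time $t$ is $4\cdot5^ntz_1\nu(j)$. So the conditioned process makes such a jump with probability at most $4tz_1j^{1+\beta}\nu(j)/\nu(k)$, which tends to $0$.

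b) Along a sequence of $j$ we have $j^{-1-\beta}\sum_{j<i\le2j}1/g(i)\to\infty$. Define $n$ as before, assume that $j/3^n$ converges, and start with $2j$ particles at $x$ and none elsewhere. Generate the departures from $x$ at height $i$ by a Poisson clock of rate $4\cdot5^ng(i)$, which runs only while $\xi(x)=i$. The time to reach height $j$ is at least the sum $\Sigma$ of the first rings of these independent clocks over $j<i\le2j$. We have $\bb E\Sigma\to\infty$, and
\[
\bb P(\Sigma\le t)\le e\,\bb Ee^{-\Sigma/t}\le\frac e{1+\bb E\Sigma/t}\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Sufficiency of {\bf(L)} is Theorem \ref{t1}. We always have $\liminf g\le\phi^*$. So if {\bf(L)} fails, we can choose $\liminf g<z'<z<\phi^*$. For every $C_0$, slow variation gives infinitely many $k$ such that $g\le z'$ on $[k,k+C_0\log k]$. For these $k$ we have $\tau_z(k)\ge C^{-1}k^{C_0\log(z/z')}$, and Theorem \ref{t3} a) applies. An example is $g(k)=2+\sin\log k$. Here $\liminf g=1<\phi^*$, because $g\ge2$ on a fixed positive fraction of every interval $[1,k]$.

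For the second assertion fix $\gamma>0$. Cut the positive integers into consecutive intervals, where the interval starting at $k$ has $l+1$ points and $l=\lceil\gamma\log_2k\rceil$. Put $g=2^{-l}$ at its first point and $g=2$ at the others. Then $k^{-\gamma}/2\le g(k)!\le1$. Hence $\phi^*=1$ and $\tau_z(k)=O(k^\gamma)$ for all $z<1$. On the other hand, $\sum_{j\le k}1/g(j)$ is of order $k^{1+\gamma}/\log k$. For $\gamma>\beta$, Theorem \ref{t3} b) applies.
\end{proof}

\end{document}
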